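\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\title{The Sharp Order in All Three\\ de Bruijn--Erd\H{o}s Consecutive-Gap Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M_n$ and $m_n$ be the largest and smallest sums of $r$ consecutive gaps
determined by the first $n$ terms of a sequence on the circle. Korsky proved
that $\limsup_n(nM_n-r)$ and $\limsup_n(r-nm_n)$ are at least
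$c\sqrt{\log r}$. We prove that both are at least
$(\frac1{16+4\pi}-o(1))\log r$, which is the optimal order. We also raise the
constant in his lower bound for $M_n/m_n$ from $1/100$ to
$1/(8+2\pi)-o(1)$. A construction shows that all three bounds are
asymptotically within a factor $5.05$ of the truth. The main tool is a local,
one-sided form of Schmidt's discrepancy theorem. It also improves the lower
bound for the one-dimensional star discrepancy constant from $0.0656$ to
$0.0700$.
\end{abstract}

\section{Introduction}

Let $X=(x_n)_{n\ge1}$ be a sequence of distinct points of $\T=\R/\Z$. Its
first $n$ points cut the circle into $n$ gaps. An \emph{$r$-span} is the total
length of $r$ consecutive gaps. For $n>r$, let $M_n=M_n^{(r)}$ and
$m_n=m_n^{(r)}$ be the largest and smallest $r$-spans. The mean $r$-span is
$r/n$, so $nm_n\le r\le nM_n$. De Bruijn and Erd\H{o}s \cite{dBE} studied
\[
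 \overline A_r=\inf_X\limsup_{n\to\infty}nM_n,\qquad
 \underline A_r=\sup_X\liminf_{n\to\infty}nm_n,\qquad
 \mu_r=\inf_X\limsup_{n\to\infty}\frac{M_n}{m_n}.
\]
They conjectured that $\overline A_r-r$, $r-\underline A_r$ and $r(\mu_r-1)$
tend to infinity with $r$.

\subsection*{Previous results}

Korsky \cite{K} proved these conjectures. His bounds, which to our knowledge
are the best available for large $r$, are
\begin{equation}\label{eq:korsky}
 \overline A_r-r\ge c\sqrt{\log r},\qquad
 r-\underline A_r\ge c\sqrt{\log r},\qquad
 r(\mu_r-1)\ge\frac{\log r}{100}.
\end{equation}
Cl\'ement and Steinerberger \cite{CS} proved $r(\mu_r-1)=O(\log r)$, which
implies the same upper bound for the other two quantities. The order of the
third quantity was therefore known, while the first two were only known to lie
between $\sqrt{\log r}$ and $\log r$, up to constants.

\subsection*{New results}

Logarithms are natural. Throughout,
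\[
 \kappa=\frac1{4+\pi}=0.14002\ldots,\qquad
 \omega=\frac{130}{83\log84}=0.35349\ldots.
\]
Our main theorem improves all three bounds in \eqref{eq:korsky}. It also
locates the irregularity in every time window $[N,4N]$ with $N>r$.

\begin{theorem}\label{thm:main}
There are absolute constants $C,r_0>0$ with the following property. Put
\[
 \beta(r)=\frac\kappa4\,(\log r-6\log\log r)-C.
\]
For all integers $N>r\ge r_0$ and every sequence of distinct points of $\T$,
\[
 \max_{N\le n\le4N}(nM_n-r)\ge\beta(r),\qquad
 \max_{N\le n\le4N}(r-nm_n)\ge\beta(r),
\]
and
\[
 \max_{N\le n\le4N}\frac{M_n}{m_n}\ge1+\frac{2\beta(r)}r.
\]
\end{theorem}

We complement this with an explicit upper bound. The sequence depends on $r$,
as the definitions above allow.

\begin{theorem}\label{thm:upper}
For every sufficiently large $r$ there is a sequence of distinct points such
that, for all sufficiently large $n$, every $r$-span $S$ at time $n$ satisfies
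\[
 |nS-r|\le\Bigl(\frac\omega2+o(1)\Bigr)\log r.
\]
Here $o(1)$ depends only on $r$ and tends to $0$ as $r\to\infty$.
\end{theorem}

The two theorems immediately determine the order of all three quantities.

\begin{corollary}
For all sufficiently large $r$,
\begin{align*}
 0.035\log r&\le\overline A_r-r\le0.177\log r,\\
 0.035\log r&\le r-\underline A_r\le0.177\log r,\\
 0.070\log r&\le r(\mu_r-1)\le0.354\log r.
\end{align*}
\end{corollary}

The method also improves two classical constants. For a sequence in $[0,1)$,
let $D_n$ be the supremum of $|\#\{i\le n:x_i\in I\}-n|I||$ over all intervals
$I\subseteq[0,1)$. Let $D_n^*$ be the same supremum over the intervals
$[0,u)$. Schmidt \cite{S} proved that $\limsup D_n/\log n$ is bounded below by
a positive absolute constant. The best constants we know of are
\[
 \limsup_{n\to\infty}\frac{D_n}{\log n}>0.12112,\qquad
 \limsup_{n\to\infty}\frac{D_n^*}{\log n}>0.06566,
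\]
due to Larcher \cite{L} and to Larcher and Puchhammer \cite{LP}, respectively.
See also the survey \cite{P}.

\begin{theorem}\label{thm:disc}
Every sequence in $[0,1)$ satisfies
$\frac1N\sum_{n=N}^{2N-1}D_n\ge\kappa\log N-O(1)$ for $N\ge2$. Consequently,
\[
 \limsup_{n\to\infty}\frac{D_n}{\log n}\ge\frac1{4+\pi}>0.14002,\qquad
 \limsup_{n\to\infty}\frac{D_n^*}{\log n}\ge\frac1{8+2\pi}>0.07001.
\]
\end{theorem}

\subsection*{Method and credit}

Korsky converts a one-sided span bound into an $L^1$ discrepancy bound and
then applies Hal\'asz's $L^1$ theorem, which is the source of the square root
in \eqref{eq:korsky}. We keep the pointwise one-sided information. In
Section~\ref{sec:spans} we show that it gives the discrepancy function a
slowly varying majorant of small mean. In Section~\ref{sec:schmidt} we show
that the local maxima of any discrepancy function grow logarithmically, on
average, with the length of the window. Comparing the two proves
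Theorem~\ref{thm:main}.

The idea of comparing spans at nearby times, and the resulting scale of about
$\sqrt r$ gaps, come from \cite{K}. Our Lemma~\ref{lem:coarse} is a variant of
the $L^1$ estimate in \cite[Section~6]{K}. The use of differences of maxima in
discrepancy lower bounds goes back to Schmidt \cite{S} and to Liardet, whose
method is developed in \cite{TW,LP}. Our lower-bound proofs are
self-contained. Theorem~\ref{thm:upper} uses a low-discrepancy sequence of
Ostromoukhov \cite{O}.

\subsection*{Notation}

Implied constants are absolute, and $z_+=\max(z,0)$. We identify functions on
$\T$ with $1$-periodic functions on $\R$, and fix a real lift of each $x_i$.
For an interval $I\subset\R$, let $Z_n(I)$ be the number of pairs $(i,k)$ with
$1\le i\le n$, $k\in\Z$ and $x_i+k\in I$. Define
\[
 F_n(x)=\sum_{i=1}^n\Bigl(\frac12-\{x-x_i\}\Bigr),\qquad F_0=0,
\]
where $\{\cdot\}$ is the fractional part. The function $F_n$ has mean zero, and
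\begin{equation}\label{eq:count}
 F_n(v)-F_n(u)=Z_n((u,v])-n(v-u)\qquad(u\le v).
\end{equation}
In particular, $D_n=\sup F_n-\inf F_n$. Since $F_n$ is piecewise linear and
right-continuous with upward jumps, it attains its maximum on every compact
interval. Put
\[
 U_n(\ell)=\int_0^1\max_{[x,x+\ell]}F_n\,dx.
\]
By \eqref{eq:count},
$F_n(x)\le\max_{[x,x+\ell]}F_n\le F_n(x+\ell)+n\ell$. Hence
\begin{equation}\label{eq:trivial}
 0\le U_n(\ell)\le n\ell.
\end{equation}

\section{A local one-sided form of Schmidt's theorem}\label{sec:schmidt}

In this section the points need not be distinct.

\begin{theorem}\label{thm:local}
For every sequence in $\T$, every integer $N\ge2$, and all $\delta,\ell$ with
$1/N\le\delta\le\ell\le1/2$,
\[
 \frac1N\sum_{n=N}^{2N-1}\bigl(U_n(\ell)-U_n(\delta)\bigr)
 \ge\frac\kappa2\log\frac\ell\delta-O(1).
\]
\end{theorem}

The idea is as follows. A new point raises the maximum over a window
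containing it by some $J\in[0,1]$. In a window of length $v$, the linear term
in \eqref{eq:count} needs at least $J/v$ further steps to erase this gain.
When time and space are both reversed, the same point produces a gain of
$1-J$. We add the two effects with weights chosen so that $J$ cancels.

\subsection{Running maxima}

For a bounded function $f$ on $[0,\ell]$, write $f^*(v)=\sup_{[0,v]}f$.

\begin{lemma}\label{lem:mono}
If $h:[0,\ell]\to\R$ is nondecreasing, then $(f+h)^*-f^*$ is nondecreasing,
and its value at $v$ lies in $[h(0),h(v)]$.
\end{lemma}

\begin{proof}
The bounds are clear. Let $v<v'$ and $d=(f+h)^*(v)-f^*(v)$. Since $d\le h(v)$,
\[
 (f+h)^*(v')\ge\max\Bigl(f^*(v)+d,\ \sup_{[v,v']}f+h(v)\Bigr)\ge f^*(v')+d.
 \qedhere
\]
\end{proof}

The next lemma shows that gains made at different times can be added.

\begin{lemma}\label{lem:add}
Let $f_0,\dots,f_T$ be bounded functions on $[0,\ell]$. Suppose that each step
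$i\in\{1,\dots,T\}$ is of one of two kinds:
\begin{itemize}
\item a \emph{jump}, meaning that $f_i-f_{i-1}$ is nondecreasing;
\item a \emph{tilt}, meaning that $f_i(y)=f_{i-1}(y)-y$.
\end{itemize}
For a jump $i$, put $H_i=f_i^*-f_{i-1}^*$, and let $k_i$ be the number of
later tilts. Let $0<\delta\le\ell$. Then, for every set $\mathcal I$ of jumps
and all choices of $v_i\in[\delta,\ell]$,
\[
 f_T^*(\ell)-f_T^*(\delta)\ge
 \sum_{i\in\mathcal I}\bigl(H_i(v_i)-H_i(\delta)-k_iv_i\bigr).
\]
\end{lemma}

\begin{proof}
In this proof $i$ always denotes a jump and $j$ a tilt. Put
$B_j=f_{j-1}^*-f_j^*$. By Lemma~\ref{lem:mono}, all $H_i$ and $B_j$ are
nondecreasing, and $0\le B_j(v)\le v$.

For an interval $I=[y,y']\subseteq[0,\ell]$, write $g[I]=g(y')-g(y)$. We claim
that
\begin{equation}\label{eq:piece}
 f_T^*[I]\ge\sum_i\Bigl(H_i[I]-\sum_{j>i}B_j[I]\Bigr)_+ .
\end{equation}
If no summand is positive, this holds because $f_T^*$ is nondecreasing.
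Otherwise let $i_0$ be the first jump with a positive summand. Telescoping
gives
\[
 f_T^*[I]=f_{i_0-1}^*[I]
 +\Bigl(H_{i_0}[I]-\sum_{j>i_0}B_j[I]\Bigr)+\sum_{i>i_0}H_i[I].
\]
The first term is nonnegative, and each $H_i[I]$ is at least the corresponding
summand in \eqref{eq:piece}. This proves the claim.

Cut $[\delta,\ell]$ into pieces at the points $v_i$. For each piece $I$, keep
in \eqref{eq:piece} only those $i\in\mathcal I$ for which
$I\subseteq[\delta,v_i]$, and use $z_+\ge z$. After summing over the pieces,
the contribution of $i$ is
\[
 H_i(v_i)-H_i(\delta)-\sum_{j>i}\bigl(B_j(v_i)-B_j(\delta)\bigr)
 \ge H_i(v_i)-H_i(\delta)-k_iv_i.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}

Put $V_n=U_n(\ell)-U_n(\delta)$ and
\[
 \Omega=\{(a,b):a>\delta,\ b>\delta,\ a+b<\ell\}.
\]
For an integer $t\ge1$ and $(a,b)\in\Omega$, define
\[
 J_t(a,b)=\max_{-a\le z\le b}\bigl(F_{t-1}(x_t+z)+\one_{z\ge0}\bigr)
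          -\max_{-a\le z\le b}F_{t-1}(x_t+z).
\]
This is a Borel function with values in $[0,1]$. By Lemma~\ref{lem:mono} it is
monotone in each variable. Below, a supremum over $a$ or $b$ is taken over the
corresponding section of $\Omega$, and is $0$ if that section is empty. By
monotonicity these suprema can be restricted to rational arguments, so they
are measurable. Fix $n$ with $N\le n<2N$.

\medskip\noindent\emph{Step 1: forward in time.}
Fix $x$, and consider on $[0,\ell]$ the functions
\[
 y\longmapsto F_t(x+y)-F_t(x)=Z_t((x,x+y])-ty,\qquad t=0,1,\dots,n.
\]
Let $a_t\in(0,1]$ be congruent to $x_t-x$ modulo $1$. We pass from $t-1$ to
$t$ by a jump that adds $\one_{y\ge a_t}$, followed by a tilt. There are
$n-t+1$ tilts after this jump. If $(a_t,b)\in\Omega$, the function $H$ of this
jump satisfies
\[
 H(\delta)=0,\qquad H(a_t+b)=J_t(a_t,b).
\]
Apply Lemma~\ref{lem:add}, optimizing the set of jumps and the value of $b$
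for each jump. This gives
\[
 \max_{[x,x+\ell]}F_n-\max_{[x,x+\delta]}F_n
 \ge\sum_{t=1}^n\sup_b\bigl(J_t(a_t,b)-(n-t+1)(a_t+b)\bigr)_+ .
\]
When $x$ is uniform on $\T$, each $a_t$ is uniform on $(0,1]$. Integrating in
$x$ and keeping the last $N$ terms, we obtain
\begin{equation}\label{eq:forward}
 V_n\ge\int_0^1\sum_{k=1}^N\sup_b\bigl(J_{n+1-k}(a,b)-k(a+b)\bigr)_+\,da .
\end{equation}

\medskip\noindent\emph{Step 2: backward in time.}
Now consider on $[0,\ell]$ the functions
\[
 y\longmapsto F_t(x-y)-F_t(x)=ty-Z_t((x-y,x]),\qquad t=n+N,\,n+N-1,\dots,n.
\]
Let $b_t\in[0,1)$ be congruent to $x-x_t$. We pass from $t$ to $t-1$ by a
tilt, followed by a jump that adds $\one_{y>b_t}$. There are $t-n-1\le t-n$
tilts after this jump. If $(a,b_t)\in\Omega$, its function $H$ satisfies
$H(\delta)=0$, and the substitution $z=b_t-y$ gives
\begin{align*}
 H(a+b_t)&=\max_{-a\le z\le b_t}F_{t-1}(x_t+z)
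 -\max_{-a\le z\le b_t}\bigl(F_{t-1}(x_t+z)-\one_{z<0}\bigr)\\
 &=1-J_t(a,b_t).
\end{align*}
Lemma~\ref{lem:add} now bounds
$\max_{[x-\ell,x]}F_n-\max_{[x-\delta,x]}F_n$ from below. The integral of this
difference is again $V_n$. Hence
\begin{equation}\label{eq:backward}
 V_n\ge\int_0^1\sum_{k=1}^N\sup_a\bigl(1-J_{n+k}(a,b)-k(a+b)\bigr)_+\,db .
\end{equation}

\medskip\noindent\emph{Step 3: a common weight.}
Put $K=2\kappa<1/2$, and define on $\Omega$
\[
 \tau=\frac{Ka}{a^2+b^2},\qquad
 \sigma=\frac{Kb}{a^2+b^2},\qquad
 w=-\frac{\partial\tau}{\partial b}=-\frac{\partial\sigma}{\partial a}
  =\frac{2Kab}{(a^2+b^2)^2}>0.
\]
Both $\tau$ and $\sigma$ lie in $(0,K/\delta)\subset(0,N)$. Thus, for fixed
$a$ and any nonnegative function $g$, a change of variables gives
\[
 \sum_{k=1}^Ng(k)=\int_0^Ng(\lceil s\rceil)\,ds
 \ge\int_{\{b:(a,b)\in\Omega\}}g(\lceil\tau(a,b)\rceil)\,w(a,b)\,db.
\]
Apply this in \eqref{eq:forward}, and bound the supremum from below by its
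value at the integration variable $b$. Treat \eqref{eq:backward} in the same
way, using $\sigma$ for fixed $b$. We get
\begin{align*}
 V_n&\ge\iint_\Omega
 \bigl[J_{n+1-\lceil\tau\rceil}(a,b)-(\tau+1)(a+b)\bigr]\,w\,da\,db,\\
 V_n&\ge\iint_\Omega
 \bigl[1-J_{n+\lceil\sigma\rceil}(a,b)-(\sigma+1)(a+b)\bigr]\,w\,da\,db.
\end{align*}
Add these inequalities and sum over $N\le n<2N$. For fixed $(a,b)$, the two
sums of values $J_t(a,b)$ run over blocks of $N$ consecutive indices. One
block is a shift of the other by $\lceil\tau\rceil+\lceil\sigma\rceil-1$.
Since $0\le J_t\le1$, the sums differ by at most $\tau+\sigma+1$. Therefore
\begin{equation}\label{eq:sum}
\begin{split}
 \frac2N\sum_{n=N}^{2N-1}V_n\ge{}&
 \iint_\Omega\bigl[1-(\tau+\sigma)(a+b)\bigr]\,w\,da\,db\\
 &-\iint_\Omega\Bigl[2(a+b)+\frac{\tau+\sigma+1}N\Bigr]\,w\,da\,db .
\end{split}
\end{equation}

\medskip\noindent\emph{Step 4: evaluation.}
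Write $a=\rho\cos\theta$ and $b=\rho\sin\theta$. Then
\[
 w\,da\,db=K\sin2\theta\,\frac{d\rho}\rho\,d\theta,\qquad
 (\tau+\sigma)(a+b)=K(1+\sin2\theta)<1.
\]
On $\Omega$ we have $\delta<\rho<1$. So the second integral in \eqref{eq:sum} is
\[
 O\biggl(\int_\delta^1\Bigl(\rho+\frac1{N\rho}\Bigr)\frac{d\rho}\rho\biggr)
 =O\Bigl(1+\frac1{N\delta}\Bigr)=O(1).
\]
For fixed $\theta\in(0,\pi/2)$, the section of $\Omega$ has
$d\rho/\rho$-measure at least
\[
 \log\frac\ell\delta
 +\log\frac{\min(\cos\theta,\sin\theta)}{\cos\theta+\sin\theta}.
\]
The last term is integrable in $\theta$. The first integral in \eqref{eq:sum}
has a nonnegative integrand, so it is at least
\[
 \log\frac\ell\delta\int_0^{\pi/2}K\sin2\theta\,(1-K-K\sin2\theta)\,d\theta-O(1).
\]
The integral here equals $K-K^2(1+\pi/4)=\kappa$. This proves
Theorem~\ref{thm:local}.\qed

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
Take $\delta=1/N$ and $\ell=1/2$. By \eqref{eq:trivial},
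$U_n(\ell)-U_n(\delta)\le\sup F_n$. So the mean of $\sup F_n$ over
$N\le n<2N$ is at least $\frac\kappa2\log N-O(1)$. Replacing every $x_i$ by
$-x_i$ replaces $F_n(x)$ by $-F_n(-x)$ away from the jumps. Hence the same
bound holds for $-\inf F_n$. Add the two bounds, and use
$D_n=\sup F_n-\inf F_n$ and $D_n\le2D_n^*$.
\end{proof}

\section{From spans to local maxima}\label{sec:spans}

In this section the points are distinct, $r$ exceeds a sufficiently large
absolute constant, and $N>r$. For an integer $t>r$ put
\[
 e_t^+=tM_t-r,\qquad e_t^-=r-tm_t,\qquad d_t^+=M_t,\qquad d_t^-=-m_t .
\]
Every interval $(u,u+M_t]$ contains at least $r$ points at time $t$: consider
the $r$-span starting from the last point at or before $u$. Every interval
$(u-m_t,u]$ contains at most $r$ points, since $r+1$ points would give an
$r$-span shorter than $m_t$.

Fix a sign $\eps=\pm1$, and write $e_t,d_t$ for the quantities with that sign.
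By \eqref{eq:count}, in both cases
\begin{equation}\label{eq:onesided}
 F_t(u)\le F_t(u+d_t)+e_t\quad(u\in\R),\qquad
 d_t=\frac{\eps r+e_t}t,\qquad e_t\ge0.
\end{equation}
Put $E=\log r$. We work under the hypothesis
\begin{equation}\label{eq:H}
 e_t\le E\qquad\text{for all integers }t\in[N,4N].\tag{H}
\end{equation}
For real $s\in[N,4N]$ and $t=\lfloor s\rfloor$, it implies
\begin{equation}\label{eq:shift}
 \Bigl|d_t-\frac{\eps r}s\Bigr|\le\frac Et+\frac r{t^2}\le\frac{2E}t .
\end{equation}

Let $\|\cdot\|$ be the norm of $L^1(\T)$, let $\Var$ denote total variation
over one period, and put $\nabla_hf(x)=f(x+h)-f(x)$. The operators $\nabla_h$
commute and have norm at most $2$. The function $h\mapsto\|\nabla_hf\|$ is
even and subadditive. For integers $t\ge n\ge0$, \eqref{eq:count} gives
\begin{equation}\label{eq:new}
 \|\nabla_h(F_t-F_n)\|\le2(t-n)|h|,\qquad \Var(F_t-F_n)\le2(t-n).
\end{equation}
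Finally, put
\[
 p=\lfloor\log_2\sqrt r\rfloor,\qquad L_n=\frac{2^{-p}r}n,
 \qquad\text{so that}\qquad
 \frac{\sqrt r}n\le L_n<\frac{2\sqrt r}n .
\]
The following rough estimate will only be used to control an error term.

\begin{lemma}\label{lem:coarse}
Under \eqref{eq:H}, we have $\|\nabla_{L_n}F_n\|=O(\log^2r)$ for $N\le n<2N$.
\end{lemma}

\begin{proof}
Let $s\in[N,4N]$ and $t=\lfloor s\rfloor$. The function $\nabla_{d_t}F_t$ has
mean zero and is at least $-E$, so its norm is at most $2E$. By
\eqref{eq:shift}, and by \eqref{eq:new} applied to $F_t-F_0$, we get
$\|\nabla_{r/s}F_t\|\le6E$. Subadditivity gives
\begin{equation}\label{eq:period}
 \|\nabla_{kr/s}F_{\lfloor s\rfloor}\|\le6kE
 \qquad(k=1,2,\dots;\ N\le s\le4N).
\end{equation}

Let $h\ge\sqrt r/n$, and put $k=\lceil nh/\sqrt r\rceil\le2nh/\sqrt r$. Define
$s$ by $h=kr/n-kr/s$, that is,
\[
 1-\frac ns=\frac{nh}{kr}\le\frac1{\sqrt r}.
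\]
Then $n<s\le2n$ and $(s-n)h\le sh/\sqrt r\le2k$. With $t=\lfloor s\rfloor$,
subadditivity, \eqref{eq:period} and \eqref{eq:new} give
\begin{align*}
 \|\nabla_h^2F_n\|
 &\le\|\nabla_h\nabla_{kr/n}F_n\|+\|\nabla_h\nabla_{kr/s}F_t\|
     +\|\nabla_{kr/s}\nabla_h(F_t-F_n)\|\\
 &\le12kE+12kE+8k\le\frac{64Enh}{\sqrt r}.
\end{align*}
As in the proof of Marchaud's inequality, we use the identity
$2\nabla_h=\nabla_{2h}-\nabla_h^2$ to obtain
\[
 \frac{\|\nabla_hF_n\|}h\le\frac{\|\nabla_{2h}F_n\|}{2h}+\frac{32En}{\sqrt r}.
\]
Apply this for $h=L_n,2L_n,\dots,2^{p-1}L_n$. Since $2^pL_n=r/n$, the bound
\eqref{eq:period} with $k=1$ and $s=n$ yields
\[
 \frac{\|\nabla_{L_n}F_n\|}{L_n}\le\frac{6En}r+\frac{32pEn}{\sqrt r}.
\]
Multiplying by $L_n<2\sqrt r/n$ proves the lemma.
\end{proof}

For $N\le n<2N$ and $0\le y\le L_n$, define $s_n(y)$ and $t_n(y)$ by
\[
 \frac r{s_n(y)}=\frac rn-y,\qquad t_n(y)=\lfloor s_n(y)\rfloor .
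\]
Since $1-n/s_n(y)=ny/r\le2/\sqrt r\le1/2$, we have
\begin{equation}\label{eq:times}
 n\le s_n(y)\le2n,\qquad 0\le t_n(y)-n\le\frac{4n}{\sqrt r}.
\end{equation}
Put
\[
 \bar e_n=\frac1{L_n}\int_0^{L_n}e_{t_n(y)}\,dy .
\]
This is a convex combination of the $e_t$ with $N\le t\le4N$. Its weights do
not depend on the sign $\eps$.

\begin{proposition}\label{prop:majorant}
Assume \eqref{eq:H}, and put
\[
 \delta=\frac{4\log r}N,\qquad \ell=\frac{\sqrt r}{N\log^2r}.
\]
Then $U_n(\ell)-U_n(\delta)\le\bar e_n+O(1)$ for $N\le n<2N$.
\end{proposition}

\begin{proof}
Write $L=L_n$ and $W(u)=\max_{[u-\delta/2,\,u+\delta/2]}F_n$. Since
$W\ge F_n$ and $F_n$ has mean zero, \eqref{eq:trivial} gives
\[
 \|W-F_n\|=\int_0^1W=U_n(\delta)\le8\log r.
\]
Together with Lemma~\ref{lem:coarse}, this shows that
\begin{equation}\label{eq:W}
 \|\nabla_LW\|=O(\log^2r).
\end{equation}

Let $0\le y\le L$ and $t=t_n(y)$, and put $G_y=\nabla_{d_t}(F_t-F_n)$. By
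\eqref{eq:shift}, the number $d_t$ is within $\delta/2$ of $\eps(r/n-y)$.
Hence \eqref{eq:onesided} gives, for every $u$,
\[
 F_n(u)\le e_t+F_n(u+d_t)+G_y(u)
 \le e_t+W\bigl(u+\eps(r/n-y)\bigr)+G_y(u).
\]
Averaging over $y$, we obtain the pointwise bound $F_n\le\bar e_n+\Phi$, where
\[
 \Phi(u)=\frac1L\int_0^LW\bigl(u+\eps(r/n-y)\bigr)\,dy
        +\frac1L\int_0^LG_y(u)\,dy .
\]
The first term of $\Phi$ has mean $U_n(\delta)$. It is absolutely continuous,
and its derivative is almost everywhere a translate of $\nabla_LW/L$. Each
$G_y$ has mean zero, and $\Var G_y\le16n/\sqrt r$ by \eqref{eq:new} and
\eqref{eq:times}. Using \eqref{eq:W}, we conclude that
\[
 \int_0^1\Phi=U_n(\delta),\qquad
 \Var\Phi\le\frac{\|\nabla_LW\|}L+\frac{16n}{\sqrt r}
 =O\Bigl(\frac{N\log^2r}{\sqrt r}\Bigr)=O(1/\ell).
\]
For every $x$,
\[
 \max_{[x,x+\ell]}F_n\le\bar e_n+\Phi(x)+\Var_{[x,x+\ell]}\Phi .
\]
The integral of the last term over $x\in[0,1]$ is $\ell\Var\Phi=O(1)$.
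Integrating the inequality proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For large $r$, the numbers $\delta$ and $\ell$ in
Proposition~\ref{prop:majorant} satisfy $1/N\le\delta\le\ell\le1/2$. Suppose
that \eqref{eq:H} holds for a given sign. Then that proposition and
Theorem~\ref{thm:local} give
\begin{equation}\label{eq:final}
 \frac1N\sum_{n=N}^{2N-1}\bar e_n
 \ge\frac\kappa2\log\frac{\sqrt r}{4\log^3r}-O(1)\ge\beta(r),
\end{equation}
provided that the absolute constant $C$ is large enough. The left side is a
convex combination of the $e_t$ with $N\le t\le4N$, so one of them is at least
$\beta(r)$. If \eqref{eq:H} fails, one of them exceeds $\log r$, which is
larger than both $\beta(r)$ and $2\beta(r)$. This proves the first two
assertions.

For the third, we claim that $e_t^++e_t^-\ge2\beta(r)$ for some integer
$t\in[N,4N]$. If \eqref{eq:H} fails for either sign, this follows from
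$e_t^\pm\ge0$. Otherwise, add the two inequalities \eqref{eq:final}, which use
the same weights. This proves the claim. For such a $t$, the bound $tm_t\le r$
gives
\[
 \frac{M_t}{m_t}-1=\frac{e_t^++e_t^-}{tm_t}\ge\frac{2\beta(r)}r.\qedhere
\]
\end{proof}

\section{The construction}

The lower bound used only windows of up to about $\sqrt r$ gaps. The following
construction shows that the longer scales can be made to contribute only
$O(1)$.

\begin{proposition}\label{prop:construction}
Let $q\ge2$ be an integer, and let $z=(z_j)_{j\ge0}$ be a sequence in $[0,1)$
such that
\begin{equation}\label{eq:grid}
 \{z_j:0\le j<q^k\}=\{i/q^k:0\le i<q^k\}\qquad(k=0,1,2,\dots).
\end{equation}
Let $R$ be the power of $q$ with $\sqrt r\le R<q\sqrt r$. Put
$\Delta=\max_{j\le qR}D_j(z)$, where $D_j(z)$ is the discrepancy of
$z_0,\dots,z_{j-1}$. If $\Delta+8\le R$, there is a sequence of distinct
points such that, for all sufficiently large $n$, every $r$-span $S$ at time
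$n$ satisfies $|nS-r|\le\Delta+8$.
\end{proposition}

\begin{proof}
The construction has one stage for each power $Q\ge r$ of $q$, taken in
increasing order. Stage $Q$ starts from the grid $(RQ)^{-1}\Z/\Z$. The grid
for the first stage is inserted in any order.

Stage $Q$ consists of rounds $j=R,R+1,\dots,qR-1$. At the start of round $j$,
the points present are
\[
 \frac{i+z_k}Q\qquad(0\le i<Q,\ 0\le k<j).
\]
Call these points \emph{old}. Put $P=\lceil jQ/r\rceil$. During the round,
insert the $Q$ \emph{new} points $y=(i+z_j)/Q$, $0\le i<Q$, in nondecreasing
order of $\{Py\}$, breaking ties arbitrarily. By \eqref{eq:grid}, all points
are distinct, round $R$ starts from the stated grid, and the stage ends with
the starting grid of stage $qQ$.

Consider a time $n=jQ+\nu$ in this round, where $0\le\nu\le Q$. Since
$j^2\ge r$ and $Q\ge r$,
\begin{equation}\label{eq:P}
 \Bigl|\frac1P-\frac rn\Bigr|
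 \le\Bigl|\frac1P-\frac r{jQ}\Bigr|+\Bigl|\frac r{jQ}-\frac rn\Bigr|
 \le\Bigl(\frac r{jQ}\Bigr)^2+\frac r{j^2Q}\le\frac2Q .
\end{equation}
All intervals $I$ below have the form $(u,v]$. Dilating by $Q$ and using
\eqref{eq:count} for the sequence $z$, we see that the number of old points in
any $I$ differs from $jQ|I|$ by at most $D_j(z)\le\Delta$.

There is a $\theta\in[0,1]$ such that every new point with $\{Py\}<\theta$ has
been inserted, and none with $\{Py\}>\theta$ has. Suppose that $|I|=1/P$. Each
of the sets
\[
 \{y\in I:\{Py\}<\theta\},\qquad \{y\in I:\{Py\}\le\theta\}
\]
is a union of at most two intervals of total length $\theta/P$. The $Q$ new
points are equally spaced. So the number of inserted new points in $I$ is
within $2$ of $\theta Q/P$. Its average over all translates of $I$ is $\nu/P$.
It is therefore always within $4$ of $\nu/P=\nu|I|$.

Now suppose only that $\bigl||I|-r/n\bigr|\le1/Q$. By \eqref{eq:P}, $I$ is
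obtained from an interval of length $1/P$ by adding or removing an interval
$I'$ of length at most $3/Q$. Both $\nu|I'|$ and the number of inserted new
points in $I'$ lie in $[0,3]$. So the error for the new points in $I$ is at
most $7$. Adding the old points, we get
\[
 \bigl|Z_n(I)-n|I|\bigr|\le\Delta+7
 \qquad\text{whenever }\bigl||I|-r/n\bigr|\le1/Q .
\]
Since $\Delta+8\le R\le n/Q$, this applies to the lengths
$(r\pm(\Delta+8))/n$. Intervals of the larger length contain more than $r$
points, and intervals of the smaller length contain fewer than $r$. Taking the
left endpoint to be an inserted point proves the bound for the $r$-span that
starts there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For a permutation $\chi$ of $\{0,\dots,q-1\}$, Faure's generalized van der
Corput sequence is
\[
 z_j=\sum_{k\ge0}\chi(a_k)\,q^{-k-1},\qquad
 \text{where } j=\sum_{k\ge0}a_kq^k,\quad 0\le a_k<q.
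\]
Ostromoukhov \cite{O} found a permutation in base $q=84$ for which
$\limsup_jD_j(z)/\log j=\omega$. Adding a constant modulo $q$ to $\chi$ does
not change $D_j(z)$; see \cite[Lemma~1]{P}. We may therefore assume that
$\chi(0)=0$, and then \eqref{eq:grid} holds. Since $qR<q^2\sqrt r$, we have
$\Delta\le(\omega/2+o(1))\log r$. In particular, $\Delta+8\le R$ for large
$r$, and Proposition~\ref{prop:construction} applies.
\end{proof}

We do not know whether the three quantities $\overline A_r-r$,
$r-\underline A_r$ and $r(\mu_r-1)$ converge after division by $\log r$, and
we do not claim that our constants are optimal.

\begin{thebibliography}{9}

\bibitem{dBE}
N.~G. de Bruijn and P. Erd\H{o}s,
\emph{Sequences of points on a circle},
Indag. Math. \textbf{11} (1949), 46--49.

\bibitem{CS}
F. Cl\'ement and S. Steinerberger,
\emph{Balanced stick breaking},
arXiv:2511.14637 (2025).

\bibitem{K}
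S. Korsky,
\emph{A resolution of the de Bruijn--Erd\H{o}s consecutive-gap problem},
arXiv:2609.07196 (2026).

\bibitem{L}
G. Larcher,
\emph{On the discrepancy of sequences in the unit interval},
Indag. Math. \textbf{27} (2016), 546--558.

\bibitem{LP}
G. Larcher and F. Puchhammer,
\emph{An improved bound for the star discrepancy of sequences in the unit
interval},
Unif. Distrib. Theory \textbf{11} (2016), 1--14.

\bibitem{O}
V. Ostromoukhov,
\emph{Recent progress in improvement of extreme discrepancy and star
discrepancy of one-dimensional sequences},
in Monte Carlo and Quasi-Monte Carlo Methods 2008, Springer, 2009, 561--572.

\bibitem{P}
F. Pausinger,
\emph{On the intriguing search for good permutations},
arXiv:1806.05508 (2018).

\bibitem{S}
W.~M. Schmidt,
\emph{Irregularities of distribution, VII},
Acta Arith. \textbf{21} (1972), 45--50.

\bibitem{TW}
R. Tijdeman and G. Wagner,
\emph{A sequence has almost nowhere small discrepancy},
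Monatsh. Math. \textbf{90} (1980), 315--329.

\end{thebibliography}
\end{document}
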